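# Finiteness of orbits on flag varieties and the classification of double flag varieties of finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the number of parameters of orbits of any reductive subgroup on any flag variety from the dimensions of torus fixed loci. We use the formula to classify the double flag varieties of finite type for all symmetric pairs, classical and exceptional. This solves the classification problem of Nishiyama and Ochiai.

## 1. Introduction

We work over $\mathbb C$. Let $G$ be connected reductive, $\theta$ an involution, $K=(G^\theta)^\circ$, and $P\subset G$, $Q\subset K$ parabolic subgroups. Nishiyama and Ochiai [NO, Problem 1.1(1)] asked for all cases in which $K$ has finitely many orbits on $G/P\times K/Q$. They gave sufficient conditions. The best results known to me are the following.

* He, Nishiyama, Ochiai and Oshima [HNOO] solved the problem when $P$ or $Q$ is a Borel subgroup.
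* Homma [Ho] and Fresse–Nishiyama [FN1] solved it in type AIII. In 2026 this was extended to Levi subgroups of $GL_n$ [FN2]. The survey [FN1] gives further examples, and describes the general problem as open and the exceptional case as widely open.
* The pair $(G\times G,G)$ gives triple flag varieties. These were classified in types A and C by Magyar, Weyman and Zelevinsky [MWZ], and for orthogonal groups by Matsuki [Ma]. Stembridge [St] treated the case with one Borel factor. The preprint [BDEK] treats $G_2$ and, by computer, $F_4$.

The numerical criteria in these works come from Kac's theorem on quivers. Our first theorem replaces it for arbitrary reductive groups.

For an $H$-variety $X$, put $X_d=\{x:\dim Hx=d\}$. The *modality* is $\operatorname{mod}(H,X)=\max(\dim X_d-d)$, taken over nonempty $X_d$. It is zero exactly when there are finitely many orbits.

**Theorem A.** *Let $H\subset G$ be connected reductive groups and $X=G/P$. Then*
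$$\operatorname{mod}(H,X)=\max_{S,Y}\delta(S,Y),\qquad \delta(S,Y)=\dim Y-\dim Z_H(S)/S,$$
*where $S$ runs over all tori in $H$, and $Y$ over the components of $X^S$. In particular, there are finitely many orbits if and only if $\dim Y\le\dim Z_H(S)/S$ for all $S,Y$.*

**Theorem B.** *For $G$ simple, the double flag varieties of finite type with $P\ne G$ and $Q\ne K$ are exactly those in Theorems 4.1 and 5.1. The multiple flag varieties of finite type for exceptional groups are exactly those in Theorem 6.1.*

Up to centre and isogeny, every symmetric pair is a product of pairs with $G$ simple and pairs $(G\times G,G)$. So Theorem B, together with [MWZ], [Ma] and Remark 6.2, completes the classification. We also prove the nil-projection conjecture of [FN1]. We do not parametrize the orbits.

Lifting indecomposable objects to a deformed moment fibre is an idea of Crawley-Boevey [CB] for quivers. Isotropy arguments like Lemma 2.1 appear in [Pe] and [Lo]. That finiteness depends only on Richardson orbits is due to Aizenbud and Gourevitch [AG]. Sections 5 and 6 use the published tables of nilpotent orbits [CM, Sp, GE].

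## 2. Proof of Theorem A

Let $M$ be a smooth symplectic variety of pure dimension $2n$, with a Hamiltonian action of a connected reductive group $H$ and an equivariant moment map $\mu$. At $m\in\mu^{-1}(0)$ we have
$$\mathfrak hm\subset\ker d\mu_m=(\mathfrak hm)^\perp .$$

**Lemma 2.1.** *If $\Lambda\subset M$ is smooth, locally closed and isotropic, then $\dim H\cdot(\Lambda\cap\mu^{-1}(0))\le n$.*

*Proof.* Stratify $\Lambda\cap\mu^{-1}(0)$ by smooth varieties $C$. For $c\in C$, the spaces $\mathfrak hc$ and $T_cC$ are isotropic and mutually orthogonal. So the differential of $H\times C\to M$ has rank at most $n$ everywhere. ∎

**Lemma 2.2.** *Suppose that $M$ is affine and $\mu^{-1}(0)\neq\varnothing$. There are a torus $S\subset H$ and a point $m\in M^S$ with*
$$\dim\mu^{-1}(0)-n\le\tfrac12\dim (T_mM)^S-\dim Z_H(S)/S. \tag{1}$$

*Proof.* We use induction on $\dim H$. Let $Z$ be a component of $\mu^{-1}(0)$ of maximal dimension, and let $Hm$ be any closed orbit in $Z$. By Matsushima's theorem, $R=H_m^\circ$ is reductive.

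Put $E=\mathfrak hm\cong\mathfrak h/\mathfrak r$ and write $E^\perp=E\oplus V$ as $R$-modules. Then $V$ is symplectic and $T_mM\cong E\oplus E^*\oplus V$. Let $\mu_V$ be the quadratic moment map of $R$ on $V$.

For $\xi\in\mathfrak r$, the function $\langle\mu,\xi\rangle$ has no linear term at $m$, and its quadratic term is $\frac12\omega(\xi w,w)$. Hence the tangent cone of $Z$ at $m$ lies in $E\times\mu_V^{-1}(0)$. Therefore
$$\dim Z-n\le\dim\mu_V^{-1}(0)-\tfrac12\dim V .$$
For every torus $S\subset R$ we also have
$$\tfrac12\dim(T_mM)^S-\dim\mathfrak h^S=\tfrac12\dim V^S-\dim\mathfrak r^S .$$
Thus the lemma for $(R,V)$ implies it for $(H,M)$.

We may therefore assume that $M$ is a symplectic representation with its quadratic moment map. Splitting off $M^H$ changes both sides of (1) equally, so assume $M^H=0$. If $Z$ contains a nonzero closed orbit, apply the reduction above at that orbit. Then $\dim R<\dim H$, and induction applies.

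Otherwise $Z$ lies in the null cone. By the Hilbert–Mumford criterion, the null cone is a finite union of sets $H\cdot M_{>0}$, where $M_{>0}$ is the sum of the positive weight spaces of a cocharacter. These spaces are isotropic, so $\dim Z\le n$ by Lemma 2.1. Now (1) holds with $S$ a maximal torus. ∎

**Lemma 2.3.** *For a torus $S\subset H$, the $S$-fixed points in an $H$-orbit form finitely many $Z_H(S)$-orbits.*

*Proof.* The fixed locus is smooth, and its tangent space at $y$ is $(\mathfrak hy)^S=\mathfrak h^Sy$. So every $Z_H(S)$-orbit in it is open. ∎

**The lower bound in Theorem A.** Given $(S,Y)$, choose $d$ such that $Y\cap X_d$ is dense in $Y$. By Lemma 2.3, the fibres of $H\times(Y\cap X_d)\to X_d$ have dimension at most $\dim H-d+\dim Z_H(S)/S$. Hence $\dim X_d-d\ge\delta(S,Y)$.

**The upper bound.** A maximal torus of $H$ has only finitely many stabilizers on $X$. So the maximal tori of the groups $H_x$ fall into finitely many conjugacy classes. Consequently $X_d$ is a finite union of sets $HW$, with $W$ constructible of the form
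$$W=\{y\in Y\cap X_d:\ S\text{ is a maximal torus of }H_y,\ \dim Z_H(S)y=e\}.$$
The set $W$ is $Z_H(S)$-stable, so the fibres of $H\times W\to HW$ have dimension at least $\dim H-d+e$. Thus $\dim HW-d\le\dim W-e$. It suffices to bound $\dim W-e$.

Write $Z_H(S)=SH'$ as an almost direct product, with $H'$ connected reductive. For $y\in W$, the group $(H'_y)^\circ$ is unipotent.

The component $Y$ is a flag variety $G'/P'$ of $G'=Z_G(S)$. Identify $\mathfrak g'$ with its dual by an invariant form. Choose a semisimple $\lambda\in\mathfrak g'$ whose centralizer $L'$ is a Levi subgroup of $P'$. The orbit $M=G'\lambda\cong G'/L'$ is affine and symplectic, of dimension $2\dim Y$. For the action of $H'$ we have $\mu^{-1}(0)=M\cap\mathfrak h'^\perp$.

The fibre of $\pi:M\to Y$ over $y=gP'$ is $g\lambda+\mathfrak p_y^\perp$, where $\mathfrak p_y=g\mathfrak p'$. The element $g\lambda$ is orthogonal to $[\mathfrak p_y,\mathfrak p_y]$, which contains every nilpotent element of $\mathfrak p_y$. So for $y\in W$,
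$$g\lambda\in(\mathfrak h'\cap\mathfrak p_y)^\perp=\mathfrak h'^\perp+\mathfrak p_y^\perp .$$
Hence $\pi^{-1}(y)\cap\mu^{-1}(0)$ is a nonempty affine space of dimension $\dim(\mathfrak h'+\mathfrak p_y)^\perp=\dim Y-e$. It follows that
$$\dim W-e\le\dim\mu^{-1}(0)-\dim Y .$$

Apply Lemma 2.2 to obtain $S'\subset H'$ and $m\in M^{S'}$. As an $S'$-module, $T_mM\cong T_{\pi(m)}Y\oplus T^*_{\pi(m)}Y$. So the right side of (1) equals $\delta(SS',Y')$, where $Y'$ is the component of $X^{SS'}$ through $\pi(m)$. This proves Theorem A. ∎

## 3. Minors and Richardson orbits

A *datum* is $D=(G,\theta,P,Q)$ with $G$ semisimple and $\theta^2=1$. Call it *finite* if $K$ has finitely many orbits on $X=G/P\times K/Q$. It is classical that $D$ is finite if $P=G$, $Q=K$ or $\theta=1$.

Write $\mathfrak g=\mathfrak k\oplus\mathfrak s$, and let $L_P,L_Q$ be Levi factors. Put
$$\chi(D)=2(\dim K-\dim X)=\dim L_P+\dim L_Q-\dim\mathfrak s .$$

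Take a torus $S\subset K$, an $S$-fixed point $(P_1,Q_1)\in X$, and a $\theta$-stable connected semisimple normal subgroup $G'$ of $Z_G(S)$. The datum $(G',\theta,P_1\cap G',Q_1\cap K')$ is a *minor* of $D$. It is *proper* if $G'\ne G$.

**Corollary 3.1.** *A datum is finite if and only if $\chi\ge0$ for all its minors. Minors of finite data are finite.*

*Proof.* A component $Y$ of $X^S$ is the variety of a minor $D'$, with $G'$ the derived group of $Z_G(S)$. All other minors are direct factors of these. By Lemma 2.3, finiteness passes to minors, and finiteness implies $\chi\ge0$. Conversely, $\delta(S,Y)\le-\chi(D')/2$. Apply Theorem A to $K\subset G\times K$. ∎

Let $\mathcal O_P\subset\mathfrak g$ and $\mathcal O_Q\subset\mathfrak k$ be the Richardson orbits. They depend only on the conjugacy classes of $L_P$ and $L_Q$ [CM, §7.1]. We order orbits by inclusion of closures.

**Proposition 3.2.** *A datum is finite if and only if, for every $x\in\overline{\mathcal O}_P$ with $x+\theta x\in\overline{\mathcal O}_Q$, the Lie algebra generated by $x$ and $\theta x$ consists of nilpotent elements.*

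*Proof.* The condition on $x$ is equivalent to $x$ lying in the null cone of $K$ in $\mathfrak g$. Indeed, the positive part $\mathfrak g_{>0}$ for a cocharacter of $K$ is a $\theta$-stable algebra of nilpotent elements. Conversely, by the Borel–Tits theorem, every such algebra lies in the nilradical of a $\theta$-stable parabolic, and that parabolic is defined by a cocharacter of $K$.

The zero fibre $Z\subset T^*X$ of the moment map is the union of the conormal bundles of the orbits. Thus $\dim Z=\dim X+\operatorname{mod}(K,X)$. The elements $x$ in the statement form the image of $Z$ in $\mathfrak g$.

Suppose that $D$ is finite. Then $Z$ is Lagrangian. The Hamiltonian flow of a $K$-invariant function preserves $Z$, so the function is constant on each conormal bundle. Hence all homogeneous invariants of positive degree vanish at $x$.

Conversely, suppose that every such $x$ is in the null cone. The points of $T^*X$ mapping to $\mathfrak g_{>0}\times\mathfrak k_{>0}$ form the conormal bundles of the finitely many orbits of a parabolic subgroup of $G\times K$. Finitely many cocharacters suffice, so Lemma 2.1 gives $\dim Z\le\dim X$. ∎

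In particular, $x-\theta x$ is nilpotent whenever $D$ is finite. This is the nil-projection conjecture of [FN1]. The proposition also immediately gives the following.

**Corollary 3.3.** *Let $(G',\theta,P',Q')$ be an infinite datum on a $\theta$-stable semisimple subgroup $G'\subset G$. If $\mathcal O_{P'}\subset\overline{\mathcal O}_P$ and $\mathcal O_{Q'}\subset\overline{\mathcal O}_Q$, then $D$ is infinite.*

These inclusions always hold for minors. Taking $G'=G$ shows that finiteness depends only on the conjugacy classes of $L_P$ and $L_Q$.

## 4. Classical pairs

### Notation and statement

Levi subgroups of $GL_n$ are described by partitions, with exponents denoting repeated parts. For a partition $a$, let $\ell(a)$ be its length, and put
$$\|a\|^2=\sum a_i^2,\qquad s(a)=\sum\min(a_i,2).$$
Write $u\le a$ if $u_i\le a_i$ for all $i$. Write $u+v\le a$ if $u_i+v_i\le a_i$ after padding with zeros and reordering. Thus $1^m+1^m\le a$ exactly when $s(a)\ge2m$.

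A Levi subgroup $\prod GL_{a_i}\times SO_{a_0}$ or $\prod GL_{a_i}\times Sp_{a_0}$ has *type* $\mathbf a=(a;a_0)$. In the orthogonal case we identify $(a,1;0)$ with $(a;2)$ and use the latter form. The order $\le$ on types is generated by componentwise inequalities and this identification.

Write $u\prec\mathbf a$ if the parts of $u$ can be divided into $u'$, $u''$ and one possibly zero part $u_0$, with $u'+u''\le a$ and $2u_0\le a_0$. Put $t(\mathbf a)=s(a)+\min(a_0,1)$. Then $1^m\prec\mathbf a$ exactly when $m\le t(\mathbf a)$.

We use $a$ or $\mathbf a$ for $P$, and $b,c$ or $\mathbf b,\mathbf c$ for the factors of $Q$. When $K$ has two factors, their natural modules have dimensions $p,q$, and $n=p+q$. In the following patterns the last two entries may be interchanged.

| | Pattern | | Pattern | | Pattern |
|---|---|---|---|---|---|
| U1 | $1^4,\ 1^2,\ 1^2$ | O1 | $(2;2),(1;1),(1;1)$ | S1 | $(1^4;0),(\varnothing;2),(1^3;0)$ |
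| U2 | $2^3,\ 1^3,\ 1^3$ | O2 | $(1^2;1),(\varnothing;2),(1;1)$ | S2 | $(1^3;0),(1;0),(1^2;0)$ |
| U3 | $3^3,\ 2^2,\ 1^5$ | O3 | $(3;3),(2;0),(1^2;1)$ | S3 | $(3,1;0),(1^2;0),(1^2;0)$ |
| U4 | $1^5,\ 2,\ 1^3$ | O4 | $(1^3;1),(\varnothing;3),(2;0)$ | S4 | $(5;2),(1^3;0),(1^3;0)$ |
| U5 | $1^7,\ 3,\ 2^2$ | O5 | $(2^2;0),(\varnothing;3),(1^2;1)$ | | |
| U6 | $2^4,\ 3,\ 1^5$ | | | | |

**Theorem 4.1.** *Let $P\neq G$ and $Q\ne K$. The datum is finite exactly under the following conditions.*

* **AI**, $(SL_n,SO_n)$: $\ell(a)=2$; or $\ell(a)=3$ and $\mathbf b=(n/2;0)$.
* **AII**, $(SL_n,Sp_n)$: $s(a)\le5$; or $\mathbf b=(1;n-2)$; or $s(a)\le7$ and $\mathbf b=(n/2;0)$.
* **AIII**, $(SL_n,S(GL_p\times GL_q))$: no U-pattern is $\le(a,b,c)$.
* **CI**, $(Sp_{2n},GL_n)$: $\mathbf a=(k;2n-2k)$, with $k\in\{1,n\}$ or $\ell(b)=2$.
* **DIII**, $(SO_{2n},GL_n)$, $n\ge5$: $b=(n-1,1)$; or $\mathbf a=(1^2;2n-4)$; or $\mathbf a=(k;2n-2k)$, with $k\le3$ or $k\ge n-1$ or $s(b)\le5$.
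* **CII**, $(Sp_n,Sp_p\times Sp_q)$: no U-pattern is $\prec(\mathbf a,\mathbf b,\mathbf c)$, and no S-pattern is $\le(\mathbf a,\mathbf b,\mathbf c)$.
* **BDI**, $(SO_n,SO_p\times SO_q)$: no U-pattern is $\prec(\mathbf a,\mathbf b,\mathbf c)$, and no O-pattern is $\le(\mathbf a,\mathbf b,\mathbf c)$. There is one additional finite case: $(2^2;0),(2;0),(2;0)$, when the Lagrangian of $P$ and the sum of the two Lagrangians of $Q$ lie in opposite families.

Small DIII pairs are covered by low-rank isomorphisms and triality. The AIII case is known [Ho, FN1]; we give a short proof because we need it in this form.

### Minors and necessity

A torus splits the natural module into weight spaces, and a fixed flag is a direct sum of flags in these spaces. So, up to products, the minors are:

1. data of the same Cartan type with smaller types, the parities of $a_0,b_0,c_0$ being preserved;
2. in BDI and CII, the AIII data $(u,v,w)\prec(\mathbf a,\mathbf b,\mathbf c)$;
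3. in CI and DIII, the AIII data with $u\prec\mathbf a$ and $v+w\le b$;
4. in AI and AII, the triple flag varieties $(u,v,w)$ of $SL_m$ with $u+v\le a$ and $w\prec\mathbf b$.

There is one proviso. An orthogonal type $(a;0)$ with all parts even describes two classes of Levi subgroups. This can matter only if the AIII minor uses the whole natural module, since a spare hyperbolic plane lets us choose the class.

In BDI, the action of $O_p\times O_q$ removes the distinction unless all three types are of this kind. Among the U-patterns this leaves only U1 with $p=q=4$. There the two Lagrangians in the theorem must each meet a Lagrangian weight space in dimension two. So U1 occurs exactly when they lie in the same family. The proviso does not affect the minors used below in DIII.

By the classification in [MWZ], a triple flag variety of $SL_m$ is infinite exactly when, up to order, it is $\ge$ one of
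$$\mathrm{T1}=(1^3,1^3,1^3),\qquad \mathrm{T2}=(2^2,1^4,1^4),\qquad \mathrm{T3}=(3^2,2^3,1^6).$$

Every U-, O- and S-pattern has $\chi=-2$. Direct sums of flags show that smaller types have smaller Richardson orbits, so Corollary 3.3 applies even when parities change. This proves necessity for AIII, BDI and CII. The other types go as follows.

* **AI.** An unlisted datum is $\ge(1^3,(1;1))$ or $\ge(1^4,(2;0))$. Both have $\chi=-2$. The listed data are finite by [NO, Proposition 6.1], which finishes this type.
* **AII.** An unlisted datum has the minor T1 if $t(\mathbf b)\ge3$, and T2 otherwise. Conversely, any T-minor forces either $s(a)\ge6$ and $t(\mathbf b)\ge3$, or $s(a)\ge8$ and $2^2\prec\mathbf b$. So listed data have no T-minor.
* **CI.** An unlisted datum is $\ge((1^2;0),1^2)$ or $\ge((2;2),1^3)$. Both have $\chi=-2$. For maximal $P$, a U-minor must be U2 or U3, and forces $k,a_0\ge4$ and $\ell(b)\ge3$. So listed data have no U-minor.
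* **DIII.** U1 occurs when $t(\mathbf a),s(b)\ge4$, and every U-minor forces $s(b)\ge4$. If $t(\mathbf a)\le3$, only U2 and U3 are possible. They force $\mathbf a=(k;a_0)$ with $k,a_0\ge4$ and $s(b)\ge6$, and then U2 does occur. So the listed data are exactly those with no U-minor.

### Sufficiency

The stated conditions pass to minors of kind 1; in DIII we now allow all $n$. Take a counterexample $D$ with $n$ minimal. We treat AIII first, so all proper minors of $D$ are finite. By Corollary 3.1, $\chi(D)<0$. The additional BDI case has $\chi=0$, so it is not $D$.

**AII.** Here $\chi=\|a\|^2+\dim L_Q-\binom n2$, with $n$ even.

* If $\mathbf b=(1;n-2)$, then $\|a\|^2\ge n$ gives $\chi\ge2$.
* If $s(a)\le5$, then $\|a\|^2\ge\min\{1+(n-1)^2/2,\ 3+(n-3)^2\}\ge n^2/2-n$. Also $\dim L_Q\ge n/2$.
* If $s(a)\le7$, then $\|a\|^2\ge\min\{n^2/4,\ 3+(n-3)^2/2,\ 5+(n-5)^2\}\ge n^2/4-n/2$. For $\mathbf b=(n/2;0)$ we have $\dim L_Q=n^2/4$.

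In each case $\chi\ge0$, a contradiction.

For the other types, define the *width* of a partition as its largest part. The width of a symplectic type is $\max(a_i,a_0)$, and that of an orthogonal type is $\max(a_i,a_0-1)$. Let $\alpha,\beta,\gamma$ be the widths of the entries of $D$. In BDI we have $p,q\ge2$, since $q=1$ gives $\chi\ge\operatorname{rk}G+\operatorname{rk}K-(n-1)=0$.

Decrease an entry realizing $\alpha$, by one if it is an $a_i$ and by two if it is $a_0$. This lowers $\dim L_P$ by $2\alpha-1$. Doing the same for $\beta$ produces a proper minor, whose $\chi$ is nonnegative. Meanwhile $\dim\mathfrak s$ drops by $2n$ in CI, by $2n-2$ in DIII, and by $2q$ otherwise. Hence $\alpha+\beta\le n$ in CI, $\alpha+\beta\le n-1$ in DIII, and otherwise
$$\alpha+\beta\le q,\qquad\alpha+\gamma\le p. \tag{2}$$
We show that these inequalities force a forbidden pattern or $\chi\ge0$.

**CI.** The inequality gives $2\le k<n$ and $n\ge3\beta$. Then $\ell(b)\ge3$, so $D$ is not listed.

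**DIII.** For $n\le3$ we have $\chi\ge2n-n(n-1)\ge0$. For $n\ge4$ the inequality excludes the first two families. In the third it gives $k\le n-1-\beta$ and $2k\ge n+\beta$, so $n\ge3\beta+2$. If $n\ge6$, then $4\le k\le n-2$ and $s(b)\ge6$, so $D$ is not listed. If $n=5$, then $D=((3;4),1^5)$ has $\chi=0$.

**AIII.** Assume $\ell(b)\le\ell(c)$.

Suppose $\ell(b)\ge2$. By (2) and the absence of U1, $\ell(a)=3$ and $\alpha\ge a_3\ge\beta+\gamma$. The absence of U2 gives $\ell(b)=2$. Then $b_2=p-\beta\ge2\gamma$, $a_3\ge3\gamma$ and $q\ge5\gamma$. This gives U3.

Suppose $\ell(b)=1$. Then $q\ge2\alpha+\gamma$ and $n\ge3\alpha+2\gamma$. If $\ell(c)=2$, then $c_2\ge2\alpha$, $p\ge3$ and $n\ge7\alpha$, giving U5. Otherwise the absence of U4 gives $\ell(a)=4$. Then $a_4\ge2\gamma$, $p\ge3$ and $q\ge5\gamma$, giving U6.

**BDI.** Put $r(\mathbf a)=2\ell(a)+\min(a_0,1)$. Then $n\le r\alpha$ for even $r$, and $n\le r\alpha+1$ for odd $r$. Also $r(\mathbf a)\ge2m+1$ implies $\mathbf a\ge(1^m;1)$. Assume $r(\mathbf b)\le r(\mathbf c)$, so $r(\mathbf c)\ge2$. The absence of O2 gives
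$$r(\mathbf c)\ge3\ \Longrightarrow\ r(\mathbf a)\le4. \tag{3}$$

*Case $r(\mathbf b)\ge3$.* By (3) and $n\ge\max(6,2\alpha+2)$, we have $\mathbf a\ge(2;2)$. This gives O1.

*Case $r(\mathbf b)=2$.* Here $p=2\beta\ge4$. If $q=3$, then (2) gives $\alpha=1$ and $n=7$, contradicting (3). So $q\ge4$, and the absence of U1 gives $t(\mathbf a)\le3$.

If $r(\mathbf c)=2$, then $n$ is even and (2) gives $n\ge\max(8,4\alpha)$. This is impossible for the available types $(k;a_0)$ and $(1^2;a_0)$.

So $r(\mathbf c)\ge3$, $\mathbf a=(k;a_0)$ and $n\le3\alpha+1$. By (2), $a_0\ge\beta+\gamma\ge3$ and $2k\ge3\beta-1\ge5$. The absence of O3 gives $r(\mathbf c)\le4$, hence $q\le4\gamma$. Thus
$$3\beta\le2\alpha+1,\qquad \alpha+\gamma\le2\beta,\qquad\alpha+\beta\le4\gamma .$$
The solutions with $\beta\ge2$ are $(\alpha,\beta,\gamma)=(4,3,2)$ and $(7,5,3)$. The data are $((4;5),(3;0),(2;3))$ and $((7;8),(5;0),(3^2;0))$. Both have $\chi=0$.

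*Case $r(\mathbf b)=1$.* Now $\alpha+\gamma\le p\le q-\alpha+1$, so $n\ge3\alpha+2\gamma-1$.

* Let $r(\mathbf c)=2$. The absence of O4 gives $r(\mathbf a)\le6$, so $n\le6\alpha$. Thus $2\alpha-1\le\gamma$ and $3\gamma\le5\alpha$, with $\gamma\ge2$. The data are $((2^2;3),(\varnothing;5),(3;0))$ and $((3^3;0),(\varnothing;8),(5;0))$. Both have $\chi=0$.
* Let $r(\mathbf c)\ge3$ and $r(\mathbf a)\le3$. Then $\gamma=1$, $\mathbf a=(\alpha;\alpha+1)$, $p=\alpha+1$ and $q=2\alpha$. Again $\chi=0$.
* Let $r(\mathbf c)\ge3$ and $r(\mathbf a)=4$. The absence of O5 gives $r(\mathbf c)\le4$. Thus $2\gamma\le\alpha+1$ and $2\alpha\le3\gamma+1$, with $\alpha\ge2$. The solution $(\alpha,\gamma)=(2,1)$ forces $n=7$, whereas $n$ is even. The others give $((3^2;0),(\varnothing;5),(2;3))$ and $((5^2;0),(\varnothing;8),(3^2;0))$. Both have $\chi=0$.

**CII.** We use $n\le t(\mathbf a)\max(\alpha,2)$, and the same bound for $\mathbf c$. If $p=2$, then $\alpha=\gamma=1$. So $\chi=4-q$ for $\mathbf b=(\varnothing;2)$, and $\chi=2-q$ for $\mathbf b=(1;0)$. Negativity gives S1 or S2. Hence $p,q\ge4$.

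*Case $\mathbf b=(\varnothing;p)$.* Here $\alpha+\gamma\le p\le q-\alpha$ and $n\ge\max(10,3\alpha+2\gamma)$. The absence of U4 gives $t(\mathbf c)=2$ or $t(\mathbf a)\le4$. The latter forces $\alpha\ge3$ and $\mathbf a=(\alpha,1;\alpha)$ or $(\alpha,l;0)$.

* If $\mathbf c=(1;q-2)$, then $p=q-1$. If $\mathbf a=(\alpha,1;\alpha)$, then $p=\alpha+1$. Both contradict parity.
* If $\mathbf c=(q/2;0)$, then $\gamma\ge2\alpha$ and $n\ge7\alpha$. For $p\ge6$ we get $q\ge8$ and $t(\mathbf a)\ge7$, giving U5. For $p=4$ the datum is $((1^5;0),(\varnothing;4),(3;0))$, with $\chi=0$.
* If $\mathbf a=(\alpha,l;0)$, then $\alpha\ge2\gamma$, $q\ge5\gamma$ and $2l\ge2p-\alpha\ge p+\gamma$. For $p\ge6$ we get $l\ge4$ and $q\ge10$, giving U6. For $p=4$ the datum is $((3^2;0),(\varnothing;4),(1^4;0))$, with $\chi=0$.

*Case where both factors of $Q$ are proper.* The absence of U1 gives $t(\mathbf a)\le3$. Since $n\ge\max(8,2\alpha+\beta+\gamma)$, the type $\mathbf a$ is $(k,1;0)$, or $(k;a_0)$ with $a_0\ge2$.

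For $(k,1;0)$ and $(k;2)$ we get $\beta=\gamma=1$ and $p=q=k+1$. Then $\chi=2-p$ or $4-p$ respectively, giving S3 or S4.

So $a_0\ge4$. Then $p,q\ge a_0+2$, hence $k\ge4$. The absence of U2 lets us assume $t(\mathbf b)=2$. By (2),
$$p+\beta\le n-\alpha\le2\alpha\le2p-2\gamma .$$
If $\mathbf b=(1;p-2)$, this forces $n=3(p-1)$, which is odd. So $\mathbf b=(\beta;0)$, and we get $\beta\ge2\gamma$ and $q\ge5\beta/2\ge5\gamma$. If $\beta\ge4$, then $k,a_0\ge6$ and $q\ge10$, giving U3. If $\beta=3$, the datum is $((5;4),(3;0),(1^4;0))$, with $\chi=0$.

This proves Theorem 4.1. ∎

## 5. Exceptional pairs

We name parabolics by their Levi types and nilpotent orbits by their Bala–Carter labels. A tilde denotes short roots. We use the following facts from the induction and closure tables [GE, Sp, CM].

| Group | Levi types | Their Richardson orbits |
|---|---|---|
| $E_6$ | $D_5,\ A_5,\ D_4,\ A_4A_1$ | $2A_1,\ A_2,\ 2A_2,\ A_2+2A_1$ |
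| $E_7$ | $E_6,\ D_6,\ D_5A_1,\ A_6$ | $(3A_1)'',\ A_2,\ 2A_2,\ A_2+3A_1$ |
| $E_8$ | $E_7,\ D_7$ | $A_2,\ 2A_2$ |
| $F_4$ | $B_3,\ C_3,\ A_2,\ \tilde A_2$ | $\tilde A_2,\ A_2,\ C_3,\ B_3$ |
| $F_4$ | $A_2\tilde A_1,\ \tilde A_2A_1,\ B_2$ | $F_4(a_3)$ in each case |

In $F_4$, the other nonzero Richardson orbits lie above both $B_3$ and $C_3$. In $E_n$, the other nonzero Richardson orbits lie above $A_3$. They also lie above $2A_2$, except for Levi type $A_4$ in $E_6$. Among them, those not above $D_4$ have the following Levi types:
$$\begin{aligned}
\mathcal M_6&=\{A_4,\ A_3A_1,\ 2A_2{+}A_1,\ A_3,\ A_2{+}2A_1\},\\
\mathcal M_7&=\{D_5,\ A_5A_1,\ A_5',\ A_4A_2,\ D_4A_1,\ D_4,\ A_4A_1,\ A_3A_2A_1\},\\
\mathcal M_8&=\{E_6A_1,\ D_6,\ A_7,\ D_5A_2,\ A_6A_1\}.
\end{aligned}$$

When $\mathfrak k=\mathfrak k_1\oplus\mathfrak{sl}_2$, we describe $Q$ by its type in $\mathfrak k_1$. We add $\star$ if it is Borel in $\mathfrak{sl}_2$. The symbol $\star$ alone means that $Q$ contains the whole first factor. In EVI and EVIII, the sign $+$ denotes the family of Lagrangians whose stabilizer fixes a line in the half-spin module occurring in $\mathfrak s$.

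**Theorem 5.1.** *For $G$ exceptional, $P\ne G$ and $Q\ne K$, the finite data are exactly the following.*

| $(\mathfrak g,\mathfrak k)$ | $P$ | $Q$ |
|---|---|---|
| G: $(G_2,2A_1)$ | maximal | maximal |
| FI: $(F_4,C_3A_1)$ | $B_3$ | $(1;4),\ (3;0),\ \star,\ (1;4)^\star,\ (3;0)^\star$ |
| | $C_3$ | any unstarred, $\star$, $(1;4)^\star$ |
| | $A_2\tilde A_1,\tilde A_2A_1,B_2,A_2$ | $\star$ |
| FII: $(F_4,B_4)$ | $\dim L_P\ge12$ | any |
| | $\tilde A_2$ | not Borel |
| | any | $\dim L_Q\ge12$ |
| EI: $(E_6,C_4)$ | $D_5$ | any |
| | $A_5,D_4,A_4A_1$ | $(1;6)$ |
| EII: $(E_6,A_5A_1)$ | $D_5$ | any |
| | $A_5$ | any unstarred |
| | $D_4$ | unstarred, $b_1\ge3$ |
| | $A_4A_1$ | unstarred, $b_1\ge3$ or $b=2^3$ |
| | $A_5,D_4,A_4A_1$ | starred, $b_1\ge4$ |
| | $\mathcal M_6$ | $(5,1),\ \star$ |
| EIII: $(E_6,D_5\oplus\mathbb C)$ | $D_5,A_5,D_4,A_4A_1$ | any |
| | any | $(1;8)$ |
| EIV: $(E_6,F_4)$ | $D_5,A_5,A_4A_1,A_4$ | any |
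| | any | $C_3$ |
| EV: $(E_7,A_7)$ | $E_6$ | any |
| | $D_6,D_5A_1,A_6$ | $b_1\ge5$ |
| | $\mathcal M_7$ | $(7,1)$ |
| EVI: $(E_7,D_6A_1)$ | $E_6$ | any |
| | $D_6$ | any unstarred |
| | $D_5A_1$ | unstarred, $b_0\ge6$ or $b_1\ge5$ |
| | $A_6$ | unstarred, $b_0\ge6$ or $\ell(b)=1$ or $(4,2;0)_-$ |
| | $D_6,D_5A_1,A_6$ | starred, $b_0\ge8$ or $(6;0)_-$ |
| | $\mathcal M_7$ | $(1;10),\ \star$ |
| EVII: $(E_7,E_6\oplus\mathbb C)$ | $E_6,D_6,A_6$ | any |
| | $D_5A_1$ | $D_5,A_5,A_4A_1,A_4$ |
| EVIII: $(E_8,D_8)$ | $E_7,D_7$ | $b_0\ge10$ or $(8;0)_-$ |
| | $\mathcal M_8$ | $(1;14)$ |
| EIX: $(E_8,E_7A_1)$ | $E_7$ | any unstarred, $\star$, $D_6^\star$ |
| | $D_7$ | $E_6,D_6,A_6,\ \star,\ D_6^\star$ |
| | $\mathcal M_8$ | $\star$ |

*Proof.* An *obstruction* is the pair of orbits $(\mathcal O,\mathcal O')$ in $(\mathfrak g,\mathfrak k)$ determined by an infinite datum on a $\theta$-stable semisimple subgroup. By Corollary 3.3, a datum lying above an obstruction is infinite. By Corollary 3.1, an infinite datum has $\chi<0$ or an infinite proper minor.

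It therefore suffices to find obstructions accounting for all infinite proper minors, and then to test $\chi\ge0$. Orbits in classical factors of $\mathfrak k$ are written as Jordan types, omitting parts equal to one. Roots of $\mathfrak k$ are called compact.

**Inner involutions in type E.** A classical minor with $\theta\ne1$ is of type AIII, DIII, or BDI with $p,q$ even. Consider the following five infinite configurations. They come from U1, O1, O4, U2 and O3 respectively, enlarged where necessary to make $p,q$ even.

| | Subsystem | Compact roots | $\mathcal O$ | $\mathcal O'$ is regular in |
|---|---|---|---|---|
| I | $A_3$ | $2A_1$ | $A_3$ | $2A_1$ |
| II | $D_4$ | $4A_1$ | $A_2$ | $4A_1$ |
| III | $D_4$ | $4A_1$ | $D_4$ | one $A_1$ |
| IV | $A_5$ | $2A_2$ | $2A_2$ | $2A_2$ |
| V | $D_5$ | $A_3+2A_1$ | $A_2+2A_1$ | $A_3+A_1$ |

The orbits $\mathcal O'$ that occur are as follows. "All" means the root orbit of each simple factor.

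| | $\mathfrak s$ | I | II | III | IV | V |
|---|---|---|---|---|---|---|
| EII | $\Lambda^3\mathbb C^6\otimes\mathbb C^2$ | $[2^2],[2]^\star$ | $[2^3]^\star$ | all | $[3^2]$ | $[4,2],[4]^\star$ |
| EIII | $16\oplus16^*$ | $[2^4]$ | none | none | none | none |
| EV | $\Lambda^4\mathbb C^8$ | $[2^2]$ | $[2^4]$ | all | $[3^2]$ | $[4,2]$ |
| EVI | $32\otimes\mathbb C^2$ | $[2^4],[2^2]^\star$ | $[2^6]_+^\star$ | all | $[3^4]$ | $[4^2,2^2]_+,[4^2]^\star$ |
| EVII | $27\oplus27^*$ | $2A_1$ | none | none | $2A_2$ | none |
| EVIII | $128$ | $[2^4]$ | $[2^8]_+$ | all | $[3^4]$ | $[4^2,2^2]$ |
| EIX | $56\otimes\mathbb C^2$ | $2A_1,A_1^\star$ | $((3A_1)'')^\star$ | all | $2A_2$ | $(A_3+A_1)'',A_3^\star$ |

To obtain this table, one decides whether a weight of $\mathfrak s$ completes the compact simple roots to the required Dynkin diagram.

* For the exterior powers this is always possible.
* For half-spin modules there are two restrictions. A weight is orthogonal to exactly one of $e_i\pm e_j$, and its number of minus signs has prescribed parity.
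* The weights of $27$ and $56$ have squared lengths $4/3$ and $3/2$. So none pairs nontrivially with four orthogonal roots. In $E_7$, one pairs nontrivially with three orthogonal roots exactly when their half-sum is a weight, that is, for type $(3A_1)''$. The remaining entries follow by restricting $27$ to $3A_2$ and $56$ to $D_6A_1$.

The other patterns give nothing further.

* O2 enlarges to U1. O5 has $\mathcal O\ge A_3$, and its $Q$-part dominates that of O2.
* U3 needs a Levi subsystem $A_8$, which does not exist.
* U4 and U6 have $\mathcal O\ge A_3$ and $\mathcal O'\ge A_2$, so they dominate an entry of column I.
* U5 has $\mathcal O=A_6\ge D_4$. For such $P$, every proper $Q$ is already excluded by column III, or by column I in EVII.

Now compare the five columns with the Richardson orbits recorded above, using dominance order in classical factors. In type A the Richardson partition is the transpose of $b$. The boundary cases in $\mathfrak{so}_{12}$ are
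$$\begin{gathered}
(1^2;8)\mapsto[5],\quad(1^3;6)\mapsto[7],\quad(3;6)\mapsto[3^3],\quad(4;4)\mapsto[3^4],\\
(5;2)\mapsto[3^2,2^2],\quad(6;0)_\pm\mapsto[2^6]_\pm,\quad(4,2;0)_\pm\mapsto[4^2,2^2]_\pm .
\end{gathered}$$
The pairs above no obstruction are exactly those in the theorem. They all have $\chi\ge0$:

| | EII | EIII | EV | EVI | EVII | EVIII | EIX |
|---|---|---|---|---|---|---|---|
| least $\dim L_P+\dim L_Q$ | 42 | 34 | 76 | 70 | 56 | 140 | 144 |
| $\dim\mathfrak s$ | 40 | 32 | 70 | 64 | 54 | 128 | 112 |

Exceptional proper minors are inner of type $E_6$ or $E_7$. By induction on the rank, an infinite one already lies above a configuration I–V. This finishes these seven pairs.

**EI, EIV, FI and FII.** The nonzero weights on $\mathfrak g$ of a maximal torus of $K$ form a root system $F_4$. Proper minors come from its Levi subsystems $A_1,\tilde A_1,A_2,\tilde A_2,B_2,B_3,C_3$. For EI and FI, write the weights as
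$$\pm2e_i,\qquad\pm e_i\pm e_j,\qquad\pm e_1\pm e_2\pm e_3\pm e_4,$$
with $\mathfrak k$ the standard $C_4$ or $C_3\times C_1$. We list only the minors that can be infinite.

*EI.* They are triple flags of $SL_3$, AI with $n=4,6$, AII with $n=6$, and BDI with $(p,q)=(3,5)$. The span of $e_1+e_2$ and $e_3+e_4$ gives AI with $n=4$. It yields the obstructions $(A_2,[2^4])$ and $(A_3,[2^2])$.

The pattern T1 gives $(2A_2,[3^2])$, which dominates the first obstruction. So do O1 and the first AI pattern. The other patterns have $\mathcal O\ge A_3$, and every nonzero Richardson orbit of $C_4$ dominates $[2^2]$. The surviving pairs are those listed, and they have $\chi\ge50-42$.

*EIV.* They are triple flags of $SL_3$ and AII with $n=6$. The only pattern is T1, giving $(2A_2,\tilde A_2)$. The surviving pairs are those listed, and they have $\chi\ge28-26$.

*FI.* They are CI with $n=2,3$, BDI$(3,4)$, BDI$(2,5)$ and CII$(2,4)$. The subsystem orthogonal to $e_1+e_2+e_3+e_4$ is CI with $n=3$. It gives $(B_2,[2^2])$ and $(\tilde A_2,[3^2])$. The subsystem orthogonal to $e_1-e_2$ is BDI$(3,4)$. Its patterns O1 and O4 give $(A_2,[2^3]^\star)$ and $(B_3,\star)$.

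All remaining occurrences of O2, O4 and S2 have $\mathcal O\ge B_2$, with $\mathcal O'$ nonzero in the factor $C_3$. Every nonzero Richardson orbit of $C_3$ dominates $[2^2]$, so these add nothing. The surviving pairs are those listed, and they have $\chi\ge28-28$.

*FII.* The only one is CII$(2,4)$. Its pattern S2 gives $(C_3,[5,2^2])$. A Richardson orbit of $B_4$ dominates $[5,2^2]$ exactly when $\dim L_Q\le10$. Combining this with $\dim L_P+\dim L_Q\ge16$ gives the list.

**G.** Proper minors have rank at most one and are finite. The remaining condition is $\dim L_P+\dim L_Q\ge8$. ∎

## 6. Multiple flag varieties

**Theorem 6.1.** *Let $G$ be simple exceptional, and let $P_1,\dots,P_k$ be proper parabolics, with $k\ge3$. Then $G$ has finitely many orbits on $\prod G/P_i$ exactly when $k=3$ and, up to order, the Levi types are as follows.*

| $G$ | $P_1$ | $P_2$ | $P_3$ |
|---|---|---|---|
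| $F_4$ | $B_3$ | $C_3$ | maximal, or $B_2$ |
| $E_6$ | $D_5$ | $D_5,A_5,D_4,A_4A_1$ | any |
| $E_7$ | $E_6$ | $E_6,D_6,A_6$ | any |
| $E_7$ | $E_6$ | $D_5A_1$ | $\mathcal O_{P_3}\not\ge A_5''$ |

*Proof.* The connected kernel of the highest root has a fixed component $(\mathbb P^1)^k$, with $\delta=k-3$. So $k=3$. For $G_2$ the dimension is at least $15>14$.

*Type E, necessity.* By T1, the three Richardson orbits cannot all dominate $A_2$. So $G\ne E_8$, and $P_1$ is as listed. Since $\mathcal O_{P_1}\ge2A_1$, T2 shows that the other two cannot both dominate $A_3$. So $P_2$ is as listed. Finally, T3 in the subsystem $A_5''$ gives the obstruction $((3A_1)'',2A_2,A_5'')$.

*Type E, sufficiency.* The nilradical of $P_1$ is abelian, and that of $P_2$ is at most two-step nilpotent. Both properties pass to minors. In type A they exclude T1 and T2. An occurrence of T3 needs $3A_1\le\mathcal O_{P_1}$, so it is the obstruction just found.

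In the other minors, the dimensions of the three factors are bounded as follows.

| Type | $D_4$ | $D_5$ | $D_6$ | $E_6$ | $E_7$ |
|---|---|---|---|---|---|
| bounds | $6,9,12$ | $10,15,20$ | $15,22,30$ | $16,25,36$ | $27,42,63$ |
| dimension of group | 28 | 45 | 66 | 78 | 133 |

The only possible violation is in $D_6$, with second factor $(4;4)$ and third factor Borel. It gives $\mathcal O_{P_2}\ge2A_2$ and $\mathcal O_{P_3}\ge D_6\ge A_5''$, which is excluded.

*Type $F_4$.* Applying T1 in $A_2$ and in $\tilde A_2$ forces the Levi types $B_3$ and $C_3$ to occur. The flag varieties of dimensions $5,6,7,8,9$ in the subgroups $B_3$ and $C_3$ have Richardson orbits
$$\tilde A_1,\ A_1+\tilde A_1,\ A_2,\ B_2,\ B_3\qquad\text{and}\qquad \tilde A_1,\ A_1+\tilde A_1,\ \tilde A_2,\ C_3(a_1),\ C_3,$$
respectively. Since $6+7+9>21$, the datum is infinite if $\mathcal O_{P_3}$ dominates $B_3$ or $C_3$.

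Otherwise $P_3$ is as listed. Minors of types $B_3$ and $C_3$ then have dimension at most $13+8=21$. The bounds in $A_1$, in $A_2$ or $\tilde A_2$, in $B_2$ and in $F_4$ are $3$, $8$, $10$ and $50$. Corollary 3.1 applies. ∎

The case $(B_3,C_3,B_2)$ is stated to be infinite in [BDEK]. That statement needs correction: the Levi type $B_2$ has the same Richardson orbit as two maximal parabolics found finite there.

**Remark 6.2 (components for $SO_{2n}$).** Matsuki [Ma] works with $O_{2n}$, whose flag varieties can be disconnected. As in Section 4, finiteness can depend on the component only when a $GL_n$-minor is itself a T-pattern. For $n\ge4$ this leaves two cases.

* Let $n=4$. By T1, some $P_i$, say $P_1$, must have abelian nilradical. By T2, the other two orbits cannot both dominate the regular orbit of $L_{P_1}$. These conditions exclude all T-minors and give $\chi\ge16+8+4-28=0$. So they characterize finiteness.
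* Let $n=6$. The absence of T1 and T2 leaves only $(6;0),(4;4),(2^3;0)$ as a triple depending on the component. The minor T3 occurs exactly when its two Lagrangians lie in the same family. Otherwise the dimension bounds above prove finiteness.
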